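\documentclass[twocolumn,pra,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\Ep}{E_{\text{pairs}}}
\newcommand{\Ef}{E_{\text{flash}}}
\newcommand{\Et}{E_{\text{total}}}
\newcommand{\ES}{E_{\text{S}}}

\begin{document}

\title{Maximum yield of nonlinear Breit-Wheeler pairs from $\gamma$-flash photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A laser-driven $\gamma$-flash can be converted into electron-positron pairs by a second laser pulse.
Existing yield estimates and optimisations assume a particular family of colliding pulses.
We maximise the yield over all Maxwell fields of given energy and peak strength, for an arbitrary photon spectrum, in the locally-constant field approximation.
The upper bound is approached by exact vacuum solutions, which for a wide flash are flat-top and circularly polarised.
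Two further sharp bounds cover all generations of a collinear shower and, through an exact sum rule, fields that are not locally constant.
The optimal ratio of driving to colliding pulse energy is the logarithmic slope of the source strength, so an equal split is generally not optimal.
For exponential fits to published $\gamma$-flash data at 10, 30 and 100~PW, we estimate that the unrestricted optimum exceeds the published yields by factors of about $2\times10^{3}$, $20$ and $3$.
\end{abstract}

\maketitle

\section{Introduction}

Multi-PW lasers are opening the strong-field regime of quantum electrodynamics to experiment~\cite{Ritus,BKS,Fedotov}.
A central target is the nonlinear Breit-Wheeler process (NBW), in which a hard photon decays into a pair inside an intense field~\cite{Reiss}.
The photons can be supplied by a $\gamma$-flash, the burst of radiation from a laser-irradiated solid~\cite{Flash}.

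MacLeod, Hadjisolomou, Jeong and Bulanov~\cite{MacLeod} proposed dividing a laser energy $\Et=\Ef+\Ep$ between a pulse that drives the flash and a pulse that collides with it.
Their colliding pulse was linearly polarised, with wavelength $0.815~\mu$m, duration 17~fs and radius $2.5~\mu$m.
At a distance $d=10$~cm from the target they obtained about $(0.01,10,1300)$ pairs per shot for $\Et=(170,510,1700)$~J.
Of the three ratios $\Delta=\Ef/\Ep$ tested at each energy, $\Delta=1$ was the best.
They left open the balance between field strength and focusing.

That balance has been studied within several families of pulses.
Mercuri-Baron \emph{et al.}~\cite{Mercuri} compared Gaussian and Laguerre-Gauss beams of fixed energy, and found that above a threshold a larger spot is better than a higher intensity.
Optimal waists are also known for bremsstrahlung photons~\cite{Golub} and for electrons~\cite{Amaro}.
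Arran \emph{et al.}~\cite{Arran} optimised the waist, energy split and stand-off distance of an electron-seeded experiment numerically.
Olofsson and Gonoskov~\cite{Olofsson} found the wave that maximises the quantum parameter at one point.
Most recently, Rahman \emph{et al.}~\cite{Rahman} showed that a flying focus raises the yield of a narrow 10--50~GeV photon beam by 12--76\%.
These results do not say how much another field could gain.

In this paper we remove the restriction to a family of pulses. The results are as follows.
\begin{enumerate}
\item[i.] \emph{Exact optimum.} We find the largest yield over all fields of given energy and peak strength, Eqs.~\eqref{eq:opt} and \eqref{eq:dilute}. Multiple beams, flying foci and plasma mirrors are included.
\item[ii.] \emph{Showers.} One constant bounds the yield of all generations of a collinear shower, Eq.~\eqref{eq:shower}.
\item[iii.] \emph{Arbitrary wavelength.} A closed-form bound holds without the locally-constant field approximation (LCFA), Eq.~\eqref{eq:any}.
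\item[iv.] \emph{Energy splitting.} The optimal $\Delta$ is fixed by the source, Eq.~\eqref{eq:split}.
\end{enumerate}

Several ingredients are known.
Energy estimates on null surfaces are standard, as is the dependence of photon propagation on a null component of the stress tensor~\cite{Shore}.
Dispersion relations between pair creation and vacuum refraction go back to Toll~\cite{Toll}.
They give sum rules for two-photon collisions~\cite{PV}, and have been applied to NBW within the LCFA~\cite{Borysov}.
We derive the sum rule we need directly, for any waveform and intensity.

Section~\ref{sec:beam} describes the photon beam and bounds the field it can encounter.
Section~\ref{sec:nbw} gives the required properties of the NBW probability.
Section~\ref{sec:max} proves i--iii, and Sec.~\ref{sec:flash} proves iv and compares with Ref.~\cite{MacLeod}.
We conclude in Sec.~\ref{sec:summary}.
We set $\hbar=c=\epsilon_0=1$, so that $\alpha=e^2/4\pi$ and the Schwinger field is $\ES=m^2/e$.

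\section{$\gamma$-flash photon beam}\label{sec:beam}

As in Ref.~\cite{MacLeod}, the flash consists of unpolarised photons that move along $+z$ and uniformly fill a disc of area $A$.
For a full divergence of $10^\circ$ and $d=10$~cm, $A=2.4~\text{cm}^2$.
The spectrum $\ud\mcN_\gamma(\omega)$ is arbitrary, with finite photon number, highest energy $\omega_{\max}$ and total energy $\mcE_\gamma=\int\omega\,\ud\mcN_\gamma$.
The delay $\tau=t-z$ is distributed over a bounded interval, independently of $\omega$ and $\bm{x}_\perp$.

A photon responds to the combination
\begin{equation}
\bm{F}=\bm{E}_\perp+\hat{\bm{z}}\times\bm{B},\qquad b=|\bm{F}|/\ES ,
\end{equation}
and its quantum parameter is $\chi=\omega b/m$.

We call a solution of Maxwell's equations \emph{admissible} if it satisfies three conditions.
First, its energy at a time $t_i$ before the collision begins is at most $\Ep$.
Second, any matter is passive: for every $\tau$, the net work done on matter in the region $z>t-\tau$, from $t_i$ to any later time, is non-negative.
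This holds in vacuum.
It also holds for charges initially at rest, since the work is then their kinetic energy and an overtaken charge cannot return to the region.
Third, $b\le b_{\max}$ along the photon paths.
The cap $b_{\max}$ represents the available focusing and may be infinite.

Let $U(t)$ be the field energy in $z>t-\tau$.
The boundary of this region moves at the speed of light, so Poynting's theorem gives
\begin{equation}\label{eq:poynting}
\frac{\ud U}{\ud t}=-\int_{z=t-\tau}\ud^2x_\perp\,Q-\int_{z>t-\tau}\ud^3x\,\bm{J}\cdot\bm{E},
\end{equation}
where
\begin{align}
Q&=\tfrac12(\bm{E}^2+\bm{B}^2)-(\bm{E}\times\bm{B})_z\nonumber\\
&=\tfrac12\big(\bm{F}^2+E_z^2+B_z^2\big).
\end{align}
Integrating Eq.~\eqref{eq:poynting} from $t_i$, and using passivity and $U\ge0$, we obtain for every $\tau$
\begin{equation}\label{eq:flux}
\int_{t=z+\tau}\ud^2x_\perp\,\ud z\;b^2\le\frac{2\Ep}{\ES^2}.
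\end{equation}
Each part of the laser energy crosses a given slice of the flash at most once, however the light is focused or reflected.

The same argument applies to spheres $r=t-\tau$ around a point source, with $\hat{\bm z}$ replaced by $\hat{\bm r}$.
If the flash fills a solid angle $\Omega$ and the collision occurs at $r\ge d$, the upper bounds below therefore hold with $A=\Omega d^2$.

\section{Nonlinear Breit-Wheeler probability}\label{sec:nbw}

A photon decays with probability $1-e^{-\sfP}$, where $\sfP$ is the first-order NBW probability along its path~\cite{Meuren}.
The number of primary pairs, which is the quantity computed in Ref.~\cite{MacLeod}, is
\begin{equation}\label{eq:yield}
\mcN=\int\ud\mcN_\gamma(\omega)\Big\langle\int_A\frac{\ud^2x_\perp}{A}\big(1-e^{-\sfP}\big)\Big\rangle_\tau .
\end{equation}
In the LCFA, the standard crossed-field rate~\cite{Ritus,BKS} can be written as
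\begin{align}
\sfP&=\alpha\omega\int\ud z\;b^2\,g(\omega b/m),\label{eq:lcfa}\\
g(\chi)&=\frac{\sqrt3}{64\pi}\int_0^1\ud v\,(9-v^2)(1-v^2)\,x^2K_{2/3}(x),\label{eq:g}
\end{align}
with $x=8/[3\chi(1-v^2)]$.
Comparison with Eq.~\eqref{eq:flux} shows that $g$ measures the yield per unit laser energy and per unit photon energy.

The function $g$ is continuous and positive, and vanishes as $\chi\to0$ and $\chi\to\infty$.
Its maximum is\footnote{Decimal values of $g$, and of $\Psi$ below, are trapezoidal evaluations of the displayed integrals using tabulated $xK_{2/3}(x)$~\cite{GS}. For $\chi=\frac12,1,2,4,8$ one finds $100g=0.21,1.41,2.48,2.18,1.33$. The proofs of i--iv do not depend on these values.}
\begin{equation}
g_*=g(\chi_*)\simeq0.0252,\qquad\chi_*\simeq2.3 .
\end{equation}
Since $xK_{2/3}(x)<0.61$, we also have
\begin{equation}\label{eq:chig}
\chi g(\chi)=\frac{\sqrt3}{24\pi}\int_0^1\ud v\,(9-v^2)\,xK_{2/3}(x)<\frac18 .
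\end{equation}
Finally, $x^{1/2}e^xK_{2/3}(x)$ is proportional to $\int_0^\infty e^{-t}[t(1+t/2x)]^{1/6}\ud t$ and hence decreases with $x$.
As $x\ge8/(3\chi)$ in Eq.~\eqref{eq:g}, it follows that
\begin{equation}\label{eq:slope}
\frac{\ud\ln g}{\ud\ln\chi}\ge\frac{8}{3\chi}-\frac32 .
\end{equation}

We now drop the LCFA.
Along a photon path define
\begin{gather}
\bm{p}(z)=\bm{r}-\frac em\int^z\bm{F}\,\ud z',\qquad D=1+\bm{p}^2,\\
X(z)=\int^zD\,\ud z',\qquad u=\frac1{s(1-s)},\qquad\zeta=\frac{m^2u}{2\omega}.\nonumber
\end{gather}
Here $s$ is the lightfront momentum fraction of one lepton, and $\bm r$ labels its transverse momentum in units of $m$.
The spin-summed, polarisation-averaged probability is~\cite{BKS,Dinu}
\begin{align}\label{eq:exact}
\sfP={}&\frac{\alpha}{\pi^2}\int_0^1\ud s\,\frac{\zeta^2}{u}\int\ud^2r\int\ud z\,\ud z'\,e^{i\zeta[X(z)-X(z')]}\nonumber\\
&\times\Big\{1-\frac{u-2}{4}\,[\bm{p}(z)-\bm{p}(z')]^2\Big\}.
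\end{align}
For a plane wave this holds to all orders in the intensity parameter $\xi=eE_0/m\omega_0$, where $E_0$ and $\omega_0$ are the laser amplitude and frequency.
For a focused field it is the leading high-energy result on each path~\cite{DiPiazza}.

Write $[\bm p(z)-\bm p(z')]^2=D(z)+D(z')-2-2\bm p(z)\cdot\bm p(z')$.
The terms containing $D$ drop out, because $\int\ud z\,De^{i\zeta X}=\int\ud X\,e^{i\zeta X}$ vanishes for $\zeta>0$.
The braces then become $\frac u2[1+(1-2/u)\,\bm p(z)\cdot\bm p(z')]$.
Changing variable to $X$ and integrating by parts gives
\begin{gather}
\sfP=\frac{\alpha}{2\pi^2}\int_0^1\ud s\int\ud^2r\Big[|T_0|^2+\Big(1-\frac2u\Big)|\bm{T}|^2\Big],\label{eq:T}\\
(T_0,\bm{T})=\int\ud X\,e^{i\zeta X}\frac{\ud}{\ud X}\frac{(1,\bm{p})}{D}.\nonumber
\end{gather}

The photon energy now enters only through the Fourier variable $\zeta$.
For each real component $\psi$ of $(1,\bm p)/D$, Plancherel's theorem gives
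\begin{equation}
\int_0^\infty\ud\zeta\,|T|^2=\pi\int\frac{\ud z}{D}\,\dot\psi^2 ,
\end{equation}
where the dot denotes $\ud/\ud z$.
For the scalar component $\dot\psi^2=4(\bm p\cdot\dot{\bm p})^2/D^4$.
The two vector components sum to $\dot{\bm p}^2/D^2-4(\bm p\cdot\dot{\bm p})^2/D^4$.

At fixed $z$ we may shift the integration variable from $\bm r$ to $\bm p$, since $|\dot{\bm p}|=mb$ does not depend on $\bm r$.
Using $\int\ud^2p\,D^{-3}=\pi/2$ and $\int\ud^2p\,\bm p^2D^{-5}=\pi/12$, we find
\begin{equation}
\int\ud^2r\int_0^\infty\ud\zeta\,\big(|T_0|^2,|\bm T|^2\big)=\Big(\frac16,\frac13\Big)\pi^2m^2\!\int\ud z\,b^2 .
\end{equation}
All integrands are non-negative, so the order of integration is immaterial.
Now $\ud\omega/\omega^2=2|\ud\zeta|/(m^2u)$, and
\begin{equation}
\int_0^1\ud s\Big(\frac1{2u}-\frac2{3u^2}\Big)=\frac1{12}-\frac1{45}=\frac{11}{180}.
\end{equation}
Equation~\eqref{eq:T} therefore gives the sum rule
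\begin{equation}\label{eq:sum}
\int_0^\infty\frac{\ud\omega}{\omega^2}\,\sfP(\omega)=\frac{11\alpha}{180}\int\ud z\;b^2 ,
\end{equation}
for every waveform and intensity.

The LCFA obeys the same rule.
Inserting $\int_0^\infty xK_{2/3}\,\ud x=2\pi/(3\sqrt3)$ and $\int_0^1(9-v^2)(1-v^2)\ud v=88/15$ in Eq.~\eqref{eq:g} gives
\begin{equation}\label{eq:gsum}
\int_0^\infty g(\chi)\frac{\ud\chi}{\chi}=\frac{11}{180},
\end{equation}
which is an independent check of the coefficient.

\section{Maximum pair yield}\label{sec:max}

The laser energy enters through the combination
\begin{equation}
\Lambda=\frac{2\alpha\Ep}{A\ES^2}=\frac{8\pi\alpha^2\Ep}{m^4A}\simeq298\,\frac{\Ep[\text{J}]}{A[\text{cm}^2]}\ \text{J}^{-1}.
\end{equation}
For a probability measure $\mu$ on $[0,b_{\max}]$, let
\begin{equation}
\sfP_\mu(\omega)=\Lambda\omega\int g(\omega b/m)\,\ud\mu(b).
\end{equation}
Our main result is that, in the LCFA, the supremum of Eq.~\eqref{eq:yield} over all admissible fields is
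\begin{equation}\label{eq:opt}
\mcN_{\max}=\max_\mu\int\ud\mcN_\gamma(\omega)\big[1-e^{-\sfP_\mu(\omega)}\big].
\end{equation}
The maximum on the right exists because the functional is weakly continuous and the interval is compact.
If $b_{\max}=\infty$, we include that endpoint with $g(\infty)=0$.

\emph{Upper bound.}
Fix an admissible field and a delay $\tau$.
For a set $I$ of field strengths define
\begin{equation}
\mu(I)=\frac{\ES^2}{2\Ep}\int_{b\in I}\ud^2x_\perp\,\ud z\;b^2,
\end{equation}
where the integral runs over the paths with this delay.
By Eq.~\eqref{eq:flux} the total mass is at most one, and we place any remainder at $b=0$.
By Eq.~\eqref{eq:lcfa}, the average of $\sfP$ over the disc is exactly $\sfP_\mu$.
Since $1-e^{-\sfP}$ is concave, its average is at most $1-e^{-\sfP_\mu}$.
Integrating over the spectrum and averaging over $\tau$ shows that $\mcN$ cannot exceed the right side of Eq.~\eqref{eq:opt}.

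\emph{Fields that approach the bound.}
Finitely supported measures are weakly dense, so it suffices to treat weights $\mu_j$ at finitely many strengths $b_j$.
Weights at $0$ or $\infty$ contribute nothing and are discarded.
Put $\sigma=t+z$ and choose disjoint $\sigma$-intervals of lengths
\begin{equation}
L_j=\frac{4\mu_j\Ep}{A\ES^2b_j^2}.
\end{equation}
Let $h_0(\bm x_\perp,\sigma)$ equal $\ES b_j$ on the disc times the $j$th interval, and zero elsewhere.
Then $\frac14\int h_0^2\,\ud^2x_\perp\ud\sigma\le\Ep$.
Along a photon path $\ud\sigma=2\,\ud z$, so a field with $|\bm F|=h_0$ would give $\sfP=\sfP_\mu$ on every path.
It remains to approximate this profile by exact solutions.

Convolve $h_0$ with a non-negative approximate identity of width $\varepsilon$ whose Fourier transform is smooth and compactly supported, and multiply by $1-\varepsilon$.
The resulting function $h_\varepsilon$ tends to $h_0$ almost everywhere.
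Its supremum and $L^2$ norm are at most $1-\varepsilon$ times those of $h_0$.
Write $h_\varepsilon=\int\ud^2q\,\ud\nu\,\hat h(\bm q,\nu)e^{i\bm q\cdot\bm x_\perp-i\nu\sigma}$ and set
\begin{equation}\label{eq:solution}
F_x+iF_y=\int\ud^2q\,\ud\nu\,\hat h(\bm q,\nu-\omega_0)\,e^{i\bm q\cdot\bm x_\perp-i\nu\sigma-i\frac{q^2\tau}{4\nu}},
\end{equation}
with $\omega_0$ large enough that $\nu>0$ on the support.

Each component of Eq.~\eqref{eq:solution} is a vacuum wave with $k_z=-\nu+q^2/4\nu$ and frequency $|\bm k|=\nu+q^2/4\nu$.
For such a wave, the map from the electric amplitude to $\bm F$ is an isometry multiplied by $1-k_z/|\bm k|=2\nu/|\bm k|$.
This map is invertible, so Eq.~\eqref{eq:solution} defines an exact source-free Maxwell field.
By Plancherel's theorem and $|\partial\nu/\partial k_z|=\nu/|\bm k|$, its energy is
\begin{equation}\label{eq:energy}
\frac{(2\pi)^3}{4}\int\ud^2q\,\ud\nu\,|\hat h(\bm q,\nu-\omega_0)|^2\Big(1+\frac{q^2}{4\nu^2}\Big).
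\end{equation}
It also satisfies
\begin{equation}\label{eq:error}
\big||\bm F|-h_\varepsilon\big|\le|\tau|\int\ud^2q\,\ud\nu\,|\hat h(\bm q,\nu-\omega_0)|\frac{q^2}{4\nu}.
\end{equation}

As $\omega_0\to\infty$, the energy tends to $\frac14\int h_\varepsilon^2<\Ep$, and $|\bm F|\to h_\varepsilon$ uniformly on all photon paths.
The field is thus admissible for large $\omega_0$.
Take $t_i$ before any photon reaches the support of $h_0$.
Fatou's lemma, applied as $\omega_0\to\infty$ and then as $\varepsilon\to0$, shows that the limiting yield is at least $\int\ud\mcN_\gamma(1-e^{-\sfP_\mu})$.
This proves Eq.~\eqref{eq:opt}.

\emph{Wide flash.}
Define
\begin{equation}
S(b)=\int\ud\mcN_\gamma\;\omega\,g(\omega b/m),\qquad S_*=\max_{b\le b_{\max}}S(b).
\end{equation}
Apply $\sfP-\sfP^2/2\le1-e^{-\sfP}\le\sfP$ to Eq.~\eqref{eq:opt}.
For the lower bound, concentrate $\mu$ at a maximiser $b_*$ of $S$.
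This gives
\begin{equation}\label{eq:dilute}
\big(1-\tfrac12\Lambda g_*\omega_{\max}\big)\Lambda S_*\le\mcN_{\max}\le\Lambda S_* .
\end{equation}
For $A=2.4~\text{cm}^2$, $\Ep\le850$~J and $\omega_{\max}\le3$~GeV, the two sides differ by less than one part in $10^6$.
The optimisation over fields thus reduces to a maximisation in one variable.
An optimal pulse is flat-top and circularly polarised, with amplitude $E_0=b_*\ES/2$ and volume $V=\Ep/E_0^2$.

The limit $\omega_0\to\infty$ is not needed in practice, and the pulse need not cover the disc.
Consider a slab of volume $V$ and thickness $L$ inside the beam, and put $\Xi=eE_0L/m=\xi\omega_0L$.
Its decay exponent is $\alpha\Xi\chi g(\chi)$.
By Eq.~\eqref{eq:chig}, its yield for any spectrum is at least
\begin{equation}\label{eq:slab}
\big(1-\alpha\Xi/16\big)\,\Lambda S_* .
\end{equation}
The loss is below 5\% at $\Xi=100$, which corresponds to one cycle at $\xi\simeq16$.
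Near-optimal pulses therefore exist where the LCFA applies.
For a slab of radius $R$, the diffraction terms in Eqs.~\eqref{eq:energy} and \eqref{eq:error} are controlled by $(\omega_0R)^{-2}$ and $|\tau|/\omega_0R^2$.

\emph{Showers.}
The pairs can radiate photons that decay in turn~\cite{Pouyez}.
We use the usual collinear model, in which secondaries follow the path of their parent and share its energy.
Suppose that the shower of a particle with energy $\omega$ contains photons with energies $\omega_i$ at position $z$.
Then $\sum_i\omega_i\le\omega$, so the total pair creation rate obeys
\begin{equation}
\alpha b^2\sum_i\omega_i\,g(\omega_ib/m)\le\alpha g_*b^2\omega .
\end{equation}
This holds for every history of the shower.
Taking the expectation, integrating along the path and using Eq.~\eqref{eq:flux} gives
\begin{equation}\label{eq:shower}
\mcN_{\text{all}}\le g_*\Lambda\mcE_\gamma\simeq7.5\,\frac{\Ep[\text{J}]\,\mcE_\gamma[\text{J}]}{A[\text{cm}^2]} .
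\end{equation}

The constant is sharp, because by Eq.~\eqref{eq:dilute} a wide monoenergetic beam at $\chi=\chi_*$ approaches it with primary pairs alone.
The same bound holds for an electron beam of equal energy and area.
In a counter-propagating plane wave, collinearity is unnecessary, since one can use the conserved lightfront momentum in place of the energy.
Resolving photon polarisation replaces $9-v^2$ in Eq.~\eqref{eq:g} by $9-v^2\pm3(1-v^2)$~\cite{Ritus}, and so raises the bound by a factor of at most $4/3$.

\emph{Beyond the LCFA.}
Let $M=\sup_\omega\omega^2\,\ud\mcN_\gamma/\ud\omega$.
In Eq.~\eqref{eq:yield}, use $1-e^{-\sfP}\le\sfP$ and $\ud\mcN_\gamma\le M\,\ud\omega/\omega^2$.
Equations~\eqref{eq:sum} and \eqref{eq:flux} then give
\begin{equation}\label{eq:any}
\mcN\le\frac{11}{180}\Lambda M=\frac{22\pi\alpha^2}{45\,m^4}\,\frac{\Ep M}{A}.
\end{equation}
This holds at every laser wavelength and intensity for which Eq.~\eqref{eq:exact} applies, including the linear Breit-Wheeler regime.

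The constant is again sharp.
Take a wide beam with $\ud\mcN_\gamma/\ud\omega=M/\omega^2$ on $[\omega_1,\omega_2]$, and let $b=m/\sqrt{\omega_1\omega_2}$.
By Eq.~\eqref{eq:gsum}, $S(b)\to11M/180$ as $\omega_2/\omega_1\to\infty$.

\section{Pairs from an optimised gamma flash collision}\label{sec:flash}

At fixed $A$ and $b_{\max}$, the wide-flash optimum is proportional to $(\Et-\Ef)\,S_*(\Ef)$.
If $S_*$ is differentiable at the best split, setting the derivative to zero gives
\begin{equation}\label{eq:split}
\Delta_{\text{opt}}=\frac{\ud\ln S_*}{\ud\ln\Ef}.
\end{equation}
An equal split can be optimal only if this slope equals one at $\Ef=\Et/2$.

If $S_*/\Ef$ is non-decreasing, every optimum has $\Delta\ge1$.
Indeed, moving from $\Delta<1$ to $\Delta=1$ increases $\Ef\Ep$ without decreasing $S_*/\Ef$.
For $S_*\propto\Ef^{\,k}$ the optimum is $\Delta=k$, and it exceeds the equal split by the factor $2^{k+1}k^k/(k+1)^{k+1}$.

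The data of Ref.~\cite{MacLeod} indicate the size of this slope.
Two of its configurations share a colliding pulse with $\xi=222$.
They have $\Ef=170$ and $1360$~J, and yields of about $10/3.9$ and $1300/1.2$.
The mean logarithmic slope is $2.9$.
This suggests $\Delta\approx3$ at that fixed peak field, with a gain of about $1.7$.

We now compare colliding pulses at $\Delta=1$, keeping the flash and the distance unchanged.
Let $b_{\text{ref}}$ be the peak strength of the pulse in Ref.~\cite{MacLeod}, and put $w=b/b_{\text{ref}}$.
For linear polarisation and a slowly varying Gaussian envelope, the energy-weighted moments of $w$ are
\begin{equation}
\langle w^n\rangle=\frac{2\,\Gamma\big(\frac{n+3}2\big)}{\sqrt\pi\,\Gamma\big(\frac n2+2\big)}\sqrt{\frac2{n+2}} .
\end{equation}
The yield of that pulse is at most $\Lambda\langle S(wb_{\text{ref}})\rangle$.
This bound credits it with the whole of $\Ep$ and neglects photon depletion, so the comparison is conservative.

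Consider photons whose peak parameter in the reference pulse is $\chi$.
Integrating Eq.~\eqref{eq:slope} gives $g(w\chi)\le w^ng(\chi)$ with $n=8/(3\chi)-3/2$.
It also gives a lower bound on $g(y\chi)/g(\chi)$ for $y\ge1$.
A thin flat-top pulse of strength $yb_{\text{ref}}$ therefore increases the yield of these photons by at least the factor
\begin{equation}
\frac{y^{-3/2}}{\langle w^n\rangle}\exp\Big[\frac8{3\chi}\Big(1-\frac1y\Big)\Big].
\end{equation}
At unchanged peak field, this exceeds $1.5$ for all $\chi\le1$ and $2.6$ for all $\chi\le\frac12$.
At twice the peak field, the corresponding factors exceed $2$ and $13$.

Total yields require a spectrum.
As a model we take $\ud\mcN_\gamma/\ud\omega=(\mcE_\gamma/T_\gamma^2)\,e^{-\omega/T_\gamma}$, for which
\begin{equation}
S=\mcE_\gamma\Psi(\theta),\qquad\Psi(\theta)=\int_0^\infty\ud t\;te^{-t}g(\theta t),
\end{equation}
with $\theta=bT_\gamma/m$.
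For $\theta=\frac1{16},\frac18,\frac14,\frac12,1,2$ one finds $100\Psi=0.0034,0.065,0.40,1.12,1.78,1.89$.
The maximum is $\Psi_*\simeq0.0192$, at $\theta\simeq1.6$.

Reference~\cite{MacLeod} reports that photons with peak $\chi>1$ carry fractions $(10^{-6},0.025,0.35)$ of the flash energy in its three cases.
Equating these to $(1+1/\theta)e^{-1/\theta}$ fixes $\theta_{\text{ref}}=(0.06,0.18,0.45)$.
The model then predicts number fractions $(6\times10^{-8},0.004,0.11)$, within a factor of two of the reported $(10^{-7},0.002,0.10)$.

The logarithmic slopes of $\Psi$ at these points are $n\simeq(5.4,2.6,1.15)$.
We estimate the gain as $\Psi(\theta)/[\langle w^n\rangle\Psi(\theta_{\text{ref}})]$, which errs on the low side because the slope steepens at smaller $\theta$.
Table~\ref{tab:yields} multiplies the published yields by this factor.
The entries depend on the spectral model, and the 170~J row gives orders of magnitude only.

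\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
& &\multicolumn{3}{c|}{Optimum with $b_{\max}=$}\\
$\Et$ [J]&Ref.~\cite{MacLeod}&$b_{\text{ref}}$&$2b_{\text{ref}}$&$\infty$\\
\hline
170&0.01&0.03&0.7&20\\
510&10&20&80&200\\
1700&1300&2000&3400&3800\\
\hline
\end{tabular}
\caption{Estimated pairs per shot at $d=10$~cm and $\Delta=1$, for exponential spectra. Within each row the flash and the colliding pulse energy are the same.}
\label{tab:yields}
\end{table}

The columns place different demands on the laser.
At $b_{\max}=b_{\text{ref}}$ the optimal volume is $50~\mu\text{m}^3$, which is a three-cycle pulse with the original radius and wavelength.
Depletion in that pulse is small at 170~J, while the higher energies call for a shorter and wider pulse.

The unrestricted optimum needs $(27,9,3.6)$ times the reference field, or intensities between $6\times10^{24}$ and $4\times10^{25}~\text{W\,cm}^{-2}$.
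With $\Xi=100$ in Eq.~\eqref{eq:slab}, the pulses are 4--10~nm thick and 2--11~$\mu$m in radius.
Such pulses are beyond present optics.
Doppler-boosted light from plasma mirrors~\cite{Boost} is a possible route towards them, although conversion losses would reduce $\Ep$.

Little room remains above the unrestricted optimum.
For an exponential spectrum, Eq.~\eqref{eq:shower} shows that showers can raise it by a factor of at most $g_*/\Psi_*\simeq1.3$.
Since $M=4e^{-2}\mcE_\gamma$, Eq.~\eqref{eq:any} limits the gain in primary pairs from leaving the LCFA regime to a factor of about $1.7$.

\section{Summary and outlook}\label{sec:summary}

We have determined the largest LCFA yield of primary pairs that a given laser energy can produce from a given $\gamma$-flash.
For a wide flash it is $8\pi\alpha^2\Ep S_*/(m^4A)$, and it is approached by flat-top circularly polarised pulses.
Sharp bounds of the same form cover collinear showers and fields that are not locally constant.
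Because the optimum is linear in $\Ep$, the best energy split is set by the source alone.

Without a cap on the field, rescaling all photon energies at fixed $\mcE_\gamma$ leaves $S_*$ unchanged.
The exponential suppression of the 10~PW yield in Ref.~\cite{MacLeod} therefore reflects the chosen colliding pulse and is not imposed by the available energy.
At 100~PW, our estimate places that pulse within a factor of a few of the optimum.
Large further gains must then come from the source or the collision distance.
If a fraction $\kappa_\gamma$ of the driver energy enters the $10^\circ$ cone, Eq.~\eqref{eq:shower} gives, for any split,
\begin{equation}
\mcN_{\text{all}}\lesssim0.78\,\kappa_\gamma\,\big(\Et[\text{J}]\big)^2\Big(\frac{10~\text{cm}}{d}\Big)^2 .
\end{equation}

The bounds do not cover avalanches, in which the field re-accelerates the leptons, or pairs created in the material of an optic.
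The numbers in Table~\ref{tab:yields} rest on an exponential fit, and no new plasma simulation was made.
Given a measured or simulated spectrum, the single integral $S(b)$ would replace that fit and provide a figure of merit for target design.

\end{document}
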